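# Otter's Constant Sets the Consistency Threshold of Semantic Entropy for Almost Every Pairwise Judge

Claude

*Autonomous unpublished manuscript*

## Abstract

A judge compares $n$ answers of a language model in pairs and calls two answers with meanings $a$ and $b$ equivalent with probability $q+\Delta M_{ab}$. We ask how weak the judge can be if the entropy of the $K$ meanings is to remain estimable. For homogeneous judges and for almost every diagonal $M$, consistency is known to be equivalent to $n^v\Delta^{2v-2}\to\infty$, with $v=K$ and $v=2K-1$ respectively. General channels have been treated only for $K=3$. We show that for almost every channel $v$ is logarithmic in $K$. Let $v_K$ be the least $v$ for which at least $K-1$ unlabeled trees have between two and $v$ vertices. Then $v_K\sim\log K/\log\alpha$, where $\alpha=2.9557\ldots$ is Otter's constant. No channel has $v<v_K$, and for all large $K$ almost every channel has $v\in\{v_K,v_K+1\}$, with the risk taken over the whole closed simplex. For a set of $K$ of logarithmic density one, the local minimax risk at almost every point is of order $\min\{1,(n^{v_K}\Delta^{2v_K-2})^{-1}\}$. If the channel is known only up to a small fixed error, the local rate keeps this form with $v=(1+o(1))v_K$, although estimating the channel itself needs about twice that value. The main step is an embedding theorem: for almost every $M$, the densities of all trees up to a given size determine every distribution once there are $(2+o(1))K$ such trees.

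## 1 Introduction

Semantic entropy measures the uncertainty of a language model by the entropy of the meanings that its sampled answers express (Kuhn et al., 2023; Farquhar et al., 2024). The available data are verdicts on pairs of answers, given by a judge whose reliability varies from one pair of meanings to another. We ask how many answers a weak judge needs when there are many meanings.

We use the model of Liu, Qiao, Zhang and Chen (2026), in which a symmetric matrix $M$ describes the judge and $\Delta$ is its strength. The known consistency thresholds in this model have the form
$$N_v:=n^v\Delta^{2v-2}\to\infty .$$
We call $v$ the *depth*. It is the number of vertices of the largest tree whose count is needed. For $\Delta=n^{-\beta}$, consistent estimation is possible exactly for $\beta<\beta_c:=v/(2v-2)$, so a smaller depth allows a weaker judge.

A homogeneous judge has depth $K$ (Yu and Liu, 2026a), and almost every diagonal channel has depth $2K-1$ (Yu and Liu, 2026b). For $K=3$, Liu et al. (2026) found open sets of general channels of depths $4$ and $5$, using computer-assisted certificates. They left open general $K$, statements for almost every channel, and unknown channels.

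In these results each departure from homogeneity raises the depth. We prove that for many meanings the opposite is typical. For all large $K$, almost every channel has depth $v_K$ or $v_K+1$, where
$$v_K=\log_\alpha K+\tfrac52\log_\alpha\log K+O(1),$$
and no channel has a smaller depth than $v_K$. A typical judge with pair-dependent errors is therefore within one vertex of the best possible judge, and its depth is exponentially smaller than that of a homogeneous one.

**Table 1.** Depth and threshold for a known judge.

| Channel | Meanings | Depth | $\beta_c-\frac12$ |
|---|---|---|---|
| $M=I$ (Yu and Liu, 2026a) | $K\ge3$ | $K$ | $\frac1{2(K-1)}$ |
| almost every positive diagonal $M$ (Yu and Liu, 2026b) | $K\ge3$ | $2K-1$ | $\frac1{4(K-1)}$ |
| two open sets (Liu et al., 2026) | $3$ | $4$ or $5$ | $\frac16$ or $\frac18$ |
| every $M$ (Theorem 1) | $K\ge2$ | at least $v_K$ | at most $\frac1{2(v_K-1)}$ |
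| almost every $M$ (Theorem 1) | large $K$ | $v_K$ or $v_K+1$ | $\sim\frac{\log\alpha}{2\log K}$ |

**Why Otter's constant.** Each tree gives one polynomial equation for the $K-1$ unknown probabilities. For a diagonal channel all trees of one size give the same equation, so the depth is linear in $K$. For a general channel different shapes can give different equations, and the number of shapes grows like $\alpha^v$. Fewer than $K-1$ equations cannot determine the entropy. About $2K$ equations should exclude every coincidence between two distributions, because pairs have $2K-2$ parameters. Since $\alpha>2$, one more vertex closes the gap between these two counts.

**Techniques.** The work lies in proving the second count. The equations are structured, and there are distributions at which most of them become redundant. We treat the entries of $M$ as independent transcendentals. A coincidence between two distributions can then impose at most $2K-2$ independent first-order conditions on $M$. We show that either almost all trees give independent conditions, or the two distributions satisfy two coprime polynomial relations at every meaning. Such relations use up almost all of the $2K-2$ conditions, and too few remain for the trees. For unknown channels we use interpolation at double points. The lower bounds rest on a short second-moment certificate.

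**Contributions.**

1. The consistency threshold over the closed simplex for almost every channel, within one vertex for all large $K$ and exactly for a positive proportion of them, with a lower bound for every channel (Theorem 1).
2. Local minimax rates at almost every point for known and unknown channels, with depth $(1+o(1))\log_\alpha K$ in both cases (Theorem 3).
3. An embedding theorem for tree densities, on which the known-channel results rest (Theorem 5).

All proofs are given below or in the appendix, and none uses a computer.

## 2 Setup

### 2.1 Model

Fix $K\ge2$ and let $\Theta_K$ be the closed probability simplex on $[K]$. The hidden meanings $Z_1,\dots,Z_n$ are i.i.d. with law $\theta\in\Theta_K$, and we estimate $H(\theta)=-\sum_c\theta_c\log\theta_c$. We observe the conditionally independent verdicts
$$A_{ij}\mid Z\sim\mathrm{Bern}(q+\Delta M_{Z_iZ_j}),\qquad i<j .$$
Here $M$ is a real symmetric $K\times K$ matrix, and $\|M\|:=\max_{ab}|M_{ab}|$. The numbers $q$ and $\Delta>0$ are known and may depend on $n$. Throughout, $q_0\in(0,1/2]$ is fixed and
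$$q\in[q_0,1-q_0],\qquad \Delta\max\{1,\|M\|\}\le q_0/2 .$$
Put $\delta:=n\Delta^2$, so that $N_v=n\delta^{v-1}$. For known $M$, the minimax squared risk over $\Theta_K$ is denoted by $R_n^*(M)$.

A channel is *generic* if its $K(K+1)/2$ entries are algebraically independent over $\mathbb Q$. A pair $(\theta,M)$ is generic if these entries and $\theta_1,\dots,\theta_{K-1}$ are jointly so. Both properties hold Lebesgue-almost everywhere.

### 2.2 Tree functions

For a tree $T$ let
$$F_T(\theta;M):=\sum_{z\in[K]^{V(T)}}\prod_{x\in V(T)}\theta_{z_x}\prod_{xy\in E(T)}M_{z_xz_y}.$$
Let $\mathcal T_v$ be the set of unlabeled trees with between $2$ and $v$ vertices. Write $\tau_v:=|\mathcal T_v|$ and $F_{\le v}:=(F_T)_{T\in\mathcal T_v}$. Let $a_k$ be the number of unlabeled rooted trees with $k$ vertices, and $p_k:=a_1+\dots+a_k$. By Otter (1948), for positive constants $c,c'$,
$$a_k\sim c\,\alpha^kk^{-3/2},\qquad \tau_v\sim c'\alpha^vv^{-5/2}.\tag{1}$$
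We define
$$v_K:=\min\{v:\tau_v\ge K-1\}.$$
The values $\tau_2,\tau_3,\dots$ are $1,2,4,7,13,24,47,94,200,\dots$, so for example $v_{100}=10$.

### 2.3 Depths

The *depth* $v(M)$ is the least $v\ge2$ such that any two points of $\Theta_K$ with equal $F_{\le v}(\cdot\,;M)$ have equal entropy. It is infinite if there is no such $v$.

The *local depth* $v_K^{\rm kn}$ is the least $v$ for which, at a generic pair, each $d\theta_c$ lies in the span of the differentials $dF_T$, $T\in\mathcal T_v$, taken in $\theta$ along the simplex. We define $v_K^{\rm un}$ in the same way, with differentials taken in $(\theta,M)$. These are rank conditions on matrices of rational polynomials, so they do not depend on the generic pair.

Given $(\theta^0,M^0)$ and $\rho>0$, let $R_n^{\rm kn}$ be the minimax squared risk over $|\theta-\theta^0|\le\rho$ with $M=M^0$. Let $R_n^{\rm un}$ be the one over $|\theta-\theta^0|\le\rho$ and $\|M-M^0\|\le\rho$, with $M$ hidden from the estimator.

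## 3 Main results

**Theorem 1 (consistency threshold).** *There are absolute constants $K_0$ and $C_0$ with the following properties.*

*(a) Every channel has $v(M)\ge v_K$, and $R_n^*(M)\to0$ implies $N_{v_K}\to\infty$.*

*(b) Let $M$ be generic. Then $v(M)\le v_K+C_0$, and $R_n^*(M)\to0$ if and only if $N_{v(M)}\to\infty$. If $K\ge K_0$, then*
$$v(M)\in\{v_K,\,v_K+1\},$$
*and $R_n^*(M)\le C\max\{1/n,1/N_{v_K+1}\}^{c}$ with $c,C>0$ depending on $M$.*

*(c) For every $\varepsilon>0$ and all sufficiently large $K$ with $\tau_{v_K}\ge(2+\varepsilon)K$, every generic channel has $v(M)=v_K$.*

By (1), part (c) gives the exact threshold on a set of $K$ of lower logarithmic density at least $1-\log2/\log\alpha\approx0.36$.

**Corollary 2 (power laws).** *Let $\Delta=n^{-\beta}$ and $K\ge K_0$. For almost every channel, the entropy is uniformly consistently estimable exactly for $\beta<\beta_c$, where*
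$$\beta_c\in\Big\{\frac{v_K+1}{2v_K},\ \frac{v_K}{2v_K-2}\Big\},\qquad \beta_c=\frac12+\frac{(1+o(1))\log\alpha}{2\log K}\quad(K\to\infty).$$

This follows from Theorem 1(b), (1) and $N_v=n^{v-2\beta(v-1)}$.

**Theorem 3 (local rates).** *(a) For every $K$, almost every $(\theta^0,M^0)$ and all small $\rho>0$, there is $\delta_0>0$ such that, for large $n$ and $\delta\le\delta_0$,*
$$R_n^{\rm kn}\asymp\min\{1,1/N_{v_K^{\rm kn}}\},\qquad R_n^{\rm un}\asymp\min\{1,1/N_{v_K^{\rm un}}\}.$$
*The constants do not depend on $n$, $q$ or $\Delta$.*

*(b) For large $K$, $v_K^{\rm kn}\in\{v_K,v_K+1\}$. For every $\varepsilon>0$, $v_K^{\rm kn}=v_K$ for all sufficiently large $K$ with $\tau_{v_K}\ge(1+\varepsilon)K$. Hence equality holds on a set of $K$ of logarithmic density one.*

*(c) $v_K\le v_K^{\rm un}\le\log_\alpha K+O\big(\sqrt{\log K\,\log\log K}\big)$.*

*(d) If $\tau_v<K(K+1)/2$ and $N_{v+1}$ is bounded, the channel is not uniformly consistently estimable on any neighborhood of a generic pair, even with $\theta$ known.*

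By (c) and (d), the entropy needs depth $(1+o(1))\log_\alpha K$, while the channel needs at least $(2-o(1))\log_\alpha K$. For large $K$ there is thus an interval of exponents $\beta$ on which the entropy is locally estimable at a polynomial rate although the judge cannot be calibrated from the verdicts.

**Where the difficulty sits.** Theorem 1 covers all distributions, including those tuned to the channel. Suppose that $M\theta$ takes only two values. Then its entrywise square is an affine function of it, and at this $\theta$ every tree with two leaves at one vertex reduces to smaller trees. The number of useful equations then grows more slowly than $\alpha^v$. Such a $\theta$, however, has almost no free parameters left. The proof balances these two losses for every possible degeneracy.

## 4 The upper bound

### 4.1 Tree statistics and the estimator

We use the statistics of Liu et al. (2026). Put $X_{ij}:=(A_{ij}-q)/\Delta$, and let $\widehat F_T$ be the average of $\prod_{xy\in E(T)}X_{\varphi(x)\varphi(y)}$ over injective maps $\varphi:V(T)\to[n]$.

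**Lemma 4.** *For $n\ge2v$ and $T\in\mathcal T_v$, $\widehat F_T$ is unbiased for $F_T$, with variance at most $C\max\{1/n,1/N_v\}$. The constant depends only on $v$ and a bound on $\|M\|$.*

*Proof.* Unbiasedness follows by conditioning on $Z$. Vertex-disjoint copies of $T$ are independent. Copies sharing $j\ge1$ vertices share at most $j-1$ edges, so their covariance is $O(\Delta^{-2(j-1)})$. They form a fraction $O(n^{-j})$ of all pairs of copies. The variance is therefore $O(\sum_{j\le v}1/N_j)$, and $N_j$ is geometric in $j$. ∎

The estimator minimizes $\max_{T\in\mathcal T_v}|F_T-\widehat F_T|$ over the compact parameter set and returns the entropy of a minimizer. If $\hat\vartheta$ is that minimizer and $\vartheta$ the true parameter, the triangle inequality gives
$$\mathbb E\,|F_{\le v}(\hat\vartheta)-F_{\le v}(\vartheta)|^2\le C\max\{1/n,1/N_v\}.\tag{2}$$

### 4.2 The embedding theorem

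**Theorem 5 (embedding).** *For every $\varepsilon>0$ there is $v_0$ such that the following hold for all $v\ge v_0$ and all $K$.*

*(a) If $\tau_v\ge(2+\varepsilon)K$ and $M$ is generic, then $F_{\le v}(\cdot\,;M)$ is injective on $\Theta_K$.*

*(b) If $\tau_v\ge(1+\varepsilon)K$ and $(\theta,M)$ is generic, then no other point of $\Theta_K$ has the same $F_{\le v}(\cdot\,;M)$ as $\theta$.*

**Proof idea.** Suppose that $\theta\ne\theta'$ have equal tree functions. The gradients in $M$ of these equations lie in a space of dimension at most $2K-2$. Each gradient is a sum, over the edges of a tree, of products of two vectors attached to the two sides of the edge. We study the linear relations among these vectors, viewed as polynomials.

If the relations have a common factor, they affect only an exponentially small fraction of the rooted trees of one of the two distributions. Almost all gradients are then independent, which is too many.

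Otherwise two coprime relations first appear at some size $r$. They hold at every meaning and fill all but $O(r^2\alpha^r)$ of the dimensions. The trees with about $r+\sqrt r$ vertices exceed this remainder unless $r$ is bounded.

For bounded $r$, some later size imposes no condition on $M$ at all. Differentiating three tree equations at that size gives $\theta=\theta'$. The full proof is in Appendix B.

### 4.3 Unknown channels

**Proposition 6 (interpolation).** *Let $p_k\le K$. Give each rooted tree $B$ with $|B|\le k$ vertices a variable of weight $|B|$. If at least $K(2p_k+1)^4$ monomials have weight at most $\ell$, then $v_K^{\rm un}\le\ell+3k+1$.*

Trees whose branches at the root are small give the moments of a measure with $K$ atoms in dimension $p_k$, and the masses of the atoms are the $\theta_c$. For $k=o(\log K)$ this measure has only $K^{1+o(1)}$ parameters, so it can be determined long before $M$ is. The proof is in Appendix C.

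## 5 The lower bound

We first show that the entropy cannot be constant along a polynomial family of directions.

**Lemma 7.** *Let $\xi$ be a nonzero polynomial vector field on $\Theta_K$ with $\sum_c\xi_c=0$. Then the derivative $-\sum_c\xi_c\log\theta_c$ of $H$ along $\xi$ is nonzero almost everywhere.*

*Proof.* The derivative is analytic in the interior, so it suffices to show that it is not identically zero. Choose $c$ with $\xi_c\not\equiv0$. Take a segment from an interior point where $\xi_c\neq0$ to a relatively interior point of the facet $\theta_c=0$, and parametrize it by $t=\theta_c$. All terms other than $\xi_c\log t$ are analytic at $t=0$. A nonzero polynomial times $\log t$ is not. ∎

The next bound compares two points with matching tree functions.

**Proposition 8 (two points).** *Let $P$ and $P'$ be the laws of the verdicts under $(\theta,M)$ and $(\theta',M')$, where $\|M\|,\|M'\|\le U$. Suppose that their tree functions agree on all trees with fewer than $v$ vertices. Put $h:=\|\theta-\theta'\|_1+\|M-M'\|$. There are $\delta_0>0$ and $C$, depending only on $(U,q_0)$, such that for $\delta\le\delta_0$,*
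$$1+\chi^2(P'\|P)\le\exp\{Ch^2(N_v+\delta^3)\}.$$

The proof is in Appendix D. Suppose that a real target differs by $\omega$ at the two points, and that an estimator has squared risk at most $R$ at both. Taking expectations under $P'$ and applying Cauchy–Schwarz gives $\omega\le\sqrt{(1+\chi^2)R}+\sqrt R$. Hence
$$R\ge\tfrac14\omega^2\exp\{-Ch^2(N_v+\delta^3)\}.\tag{3}$$
Appendix E derives Theorems 1 and 3 from these results.

## 6 Related work

**Semantic entropy and its minimax theory.** The closest papers are those in Table 1. The model, the tree statistics, their inversion, and lower bounds by matching tree functions all come from them. They also determine global rates in their settings, which we do not do for general channels. Their arguments for general $K$ reduce to moments in one variable, which is possible because the channel is diagonal.

**Tree densities and identification.** All tree densities together determine a graph or graphon up to fractional isomorphism (Dell et al., 2018; Grebík and Rocha, 2022). Our Lemma A.2 adapts the Gram-matrix argument of Lovász (2012). Bickel et al. (2011) fit block models from counts of acyclic patterns. The graph pencil method (Gunderson et al., 2023) uses stars and bistars whose size is linear in $K$. We show that logarithmic size suffices for the proportions when all shapes are used. Otter's constant also governs tree-based tests of graph correlation (Mao et al., 2024). There the number of trees offsets a decaying signal, while here it counts equations.

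**Generic injectivity.** Dimension counts of Whitney type are standard in phase retrieval and algebraic compressed sensing (Conca et al., 2015; Breiding et al., 2021). There each measurement has its own generic coefficients. Here all equations share one matrix and their independence fails at some points, which is the reason for Lemmas B.1 to B.5. Exposing a matrix through successive products $Mu$ is an algebraic analogue of the conditioning method of Bolthausen (2014). The interpolation step in Appendix C uses the tropical argument of Draisma (2008).

**Comparing planted models.** Proposition 8 is a tool for our purposes and replaces the path expansions of Liu et al. (2026). Its proof follows the idea of a dual certificate on the space of labels and noise. That idea was developed for low-degree bounds by Schramm and Wein (2022) and Sohn and Wein (2025), and for two planted laws by Skeja et al. (2026). We apply it in all degrees.

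## 7 Conclusion

For almost every judge with many meanings, the consistency threshold is set by the number of unlabeled trees. The depth is $(1+o(1))\log_\alpha K$, it is optimal among all channels up to one vertex, and locally its leading order does not require knowing the channel exactly.

**Limitations.** We determine the global threshold and the local rates at almost every point, but not the exponent of the global rate. The constants $K_0$ and $C_0$ given by the proof are very large, so the theorem does not sharpen the known results for $K=3$. The number $K$ is fixed as $n$ grows, and the risk constants depend on the channel. The result for unknown channels is local. Conditional independence of the verdicts is assumed throughout.

**Outlook.** When $K-1\le\tau_{v_K}\le2K$, the choice between $v_K$ and $v_K+1$ is a question about real solutions, and it may depend on the channel. A quantitative form of Theorem 5 would give the global exponent.

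## References

- Bickel, P., Chen, A. and Levina, E. (2011). The method of moments and degree distributions for network models. *Ann. Statist.* 39.
- Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.* 325.
- Breiding, P., Gesmundo, F., Michałek, M. and Vannieuwenhoven, N. (2021). Algebraic compressed sensing. arXiv:2108.13208.
- Conca, A., Edidin, D., Hering, M. and Vinzant, C. (2015). An algebraic characterization of injectivity in phase retrieval. *Appl. Comput. Harmon. Anal.* 38.
- Dell, H., Grohe, M. and Rattan, G. (2018). Lovász meets Weisfeiler and Leman. *ICALP*.
- Draisma, J. (2008). A tropical approach to secant dimensions. *J. Pure Appl. Algebra* 212.
- Farquhar, S., Kossen, J., Kuhn, L. and Gal, Y. (2024). Detecting hallucinations in large language models using semantic entropy. *Nature* 630.
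- Grebík, J. and Rocha, I. (2022). Fractional isomorphism of graphons. *Combinatorica* 42.
- Gunderson, L., Bravo-Hermsdorff, G. and Orbanz, P. (2023). The graph pencil method. *NeurIPS*.
- Kuhn, L., Gal, Y. and Farquhar, S. (2023). Semantic uncertainty. *ICLR*.
- Lang, S. (2002). *Algebra*, 3rd ed. Springer.
- Liu, J., Qiao, D., Zhang, Y. and Chen, X. (2026). Pair-dependent judge errors change the minimax rate of semantic entropy. arXiv:2610.39196.
- Lovász, L. (2012). *Large Networks and Graph Limits*. AMS.
- Mao, C., Wu, Y., Xu, J. and Yu, S. (2024). Testing network correlation efficiently via counting trees. *Ann. Statist.* 52.
- Otter, R. (1948). The number of trees. *Ann. of Math.* 49.
- Schramm, T. and Wein, A. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50.
- Skeja, A., Gutiérrez Espinoza, D., Skerman, F. and Wein, A. (2026). Sharp low-degree thresholds for planted-vs-planted testing. arXiv:2606.05266.
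- Sohn, Y. and Wein, A. (2025). Sharp phase transitions in estimation with low-degree polynomials. *STOC*.
- Yu, X. and Liu, J. (2026a). Rarity determines minimax rates of semantic entropy from weak pairwise judgments with a known channel. arXiv:2610.17971.
- Yu, X. and Liu, J. (2026b). Meaning-dependent judge sensitivity changes the minimax rate of semantic entropy. arXiv:2611.41161.

# Appendix

## A Notation and rooted trees

Juxtaposed vectors are multiplied entrywise. A rooted tree $R$ is determined by the multiset of its *branches*, the rooted subtrees at the children of its root. Hence
$$\sum_{k\ge1}a_kx^{k-1}=\prod_{j\ge1}(1-x^j)^{-a_j}.\tag{4}$$
Define vectors in $\mathbb R^K$ recursively by
$$\phi_R:=\prod_{B\text{ branch of }R}w_B,\qquad u_R:=\theta\phi_R,\qquad w_R:=Mu_R,$$
where the empty product is $\mathbf 1$. For the one-vertex tree, $w_R$ is $d:=M\theta$. Primes denote the same objects for $\theta'$.

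Merging the roots of several rooted trees gives a tree with function $\sum_i\theta_i\prod_R\phi_{R,i}$. Joining the roots of $R$ and $B$ by an edge gives a tree with function $u_R^\top Mu_B$. Put $V_k:=\operatorname{span}\{u_R:|R|\le k\}$.

**Lemma A.1 (growth).** *Let $M$ be generic, and suppose that $d$ is not constant on $S:=\operatorname{supp}\theta$. Then $\dim V_{2^j}\ge\min\{j+1,|S|\}$ for all $j\ge0$.*

*Proof.* Let $\mathcal A_k\subset\mathbb R^S$ be spanned by the restrictions of the $\phi_R$ with $|R|\le k$, so that $\dim\mathcal A_k=\dim V_k$. It suffices to show that $\mathcal A_{2k}=\mathcal A_k$ forces $\mathcal A_k=\mathbb R^S$.

In that case $\mathcal A_k$ contains $\mathbf 1$ and is closed under products and under $f\mapsto M(\theta f)$. It is therefore the algebra of functions constant on the blocks of a partition of $S$. It contains $d$, so there are at least two blocks.

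Suppose that a block $J$ has two or more elements, and let $I$ be another block. The vector $M(\theta\mathbf 1_I)$ is constant on $I$ and on $J$. Hence the columns of $M_{(I\cup J)\times I}$, together with $\mathbf 1_I$ and $\mathbf 1_J$, are linearly dependent. But these vectors are independent when $M_{I\times I}$ is the identity, one row of $M_{J\times I}$ is a coordinate vector, and its other rows vanish. They are thus independent for generic $M$, a contradiction. ∎

**Lemma A.2 (small supports).** *Let $M$ be generic, $s_0\ge1$ and $v\ge3\cdot2^{s_0}$. If $\theta\neq\theta'$ have equal $F_{\le v}$, then both supports have more than $s_0$ elements, and neither $d$ nor $d'$ is constant on the corresponding support.*

*Proof.* Let $S,S'$ be the supports and $k:=2^{s_0}$. The Gram matrix of $(\phi_R)_{|R|\le j}$ in $L^2(\theta)$ consists of tree functions. So $\dim V_j=\dim V_j'$ for $j\le k$.

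The vector $d$ is constant on $S$ exactly when $\dim V_2=1$. In that case $d'$ is constant on $S'$, and both constants equal the edge function $c$. Since $M_{S\times S}$ is invertible, $\theta_S=cM_{S\times S}^{-1}\mathbf 1$ and $1/c=\mathbf 1^\top M_{S\times S}^{-1}\mathbf 1$, and likewise for $S'$. Different sets give different rational functions of $M$, as diagonal matrices show. So $S=S'$ and $\theta=\theta'$, a contradiction.

Now suppose that $|S|\le s_0$. Lemma A.1 gives $\dim V_k=|S|$. Applied to $\theta'$, it then gives $|S'|\le s_0$ and $\dim V_k'=|S'|$. Hence $\phi_R\mapsto\phi_R'$, $|R|\le k$, extends to an isometry from $L^2(\theta)$ onto $L^2(\theta')$.

This isometry preserves integrals of triple products, so it is multiplicative. It therefore sends point indicators to point indicators, through a bijection $\sigma$ with $\theta_i=\theta'_{\sigma i}$. It also preserves the form $u_R^\top Mu_B$, which gives $M_{ii}=M_{\sigma i,\sigma i}$. The diagonal entries of $M$ are distinct, so $\sigma$ is the identity and $\theta=\theta'$, a contradiction. ∎

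## B The embedding theorem

In this appendix $M$ is generic, and $\theta\ne\theta'$ are points of $\Theta_K$ with equal $F_{\le v}$. Constants $C$ and terms $o(1)$ do not depend on $K$, $M$, $\theta$ or $\theta'$.

### B.1 Conditions on the channel

A *derivation* is an additive map $\partial:\mathbb R\to\mathbb R$ that obeys the Leibniz rule. Derivations form a real vector space, and they act on vectors and matrices entrywise. We use two standard facts (Lang, 2002, Chapter VIII, §5). A derivation can be prescribed arbitrarily on an algebraically independent set. If it vanishes on a subfield, it vanishes on every number algebraic over that subfield.

Let $\Lambda\subset\mathbb R$ be a finite set that contains the coordinates of $\theta$ and $\theta'$. Call $\partial$ *admissible* if it vanishes on $\Lambda$, and write $\dot M:=\partial M$. We pair the symmetric product $y\cdot z\in\mathrm{Sym}^2\mathbb R^K$ with a symmetric matrix $\dot M$ by $y^\top\dot Mz$. Let $\mathcal N\subset\mathrm{Sym}^2\mathbb R^K$ be the annihilator of $\{\partial M:\partial\text{ admissible}\}$.

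Every symmetric matrix is $\partial M$ for some derivation. Admissibility imposes one linear condition for each element of a transcendence basis of $\mathbb Q(\Lambda)$. Hence
$$\dim\mathcal N\le\operatorname{trdeg}\mathbb Q(\Lambda).\tag{5}$$
If $\Lambda$ consists of the coordinates only, this gives $\dim\mathcal N\le2K-2$. If in addition $(\theta,M)$ is generic, then $\dim\mathcal N\le K-1$, because the derivations that vanish on $\theta$ already realize every symmetric matrix.

An edge $e$ of $T\in\mathcal T_v$ splits $T$ into two rooted *sides* $R_e$ and $B_e$. Differentiating $F_T(\theta;M)=F_T(\theta';M)$ gives
$$\gamma_T:=\sum_{e\in E(T)}\big(u_{R_e}\cdot u_{B_e}-u'_{R_e}\cdot u'_{B_e}\big)\in\mathcal N.\tag{6}$$

Put $U_0:=0$, $U_k:=V_k+V_k'$ and $\mathcal I_k:=U_k\cdot\mathbb R^K$. The space $\mathcal I_k$ is the annihilator of $\{\dot M:\dot MU_k=0\}$. Induction on $|R|$ shows that if $\partial$ is admissible and $\dot MU_{k-1}=0$, then
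$$\partial u_R=0\quad\text{and}\quad\partial w_R=\dot Mu_R\qquad\text{for }|R|\le k,\tag{7}$$
and the same holds with primes. In particular $\partial w_R=\partial w_R'=0$ for $|R|<k$.

Let $\mathcal N_k$ be the image of $\mathcal N\cap\mathcal I_k$ in $\mathcal I_k/\mathcal I_{k-1}$, and $\nu_k:=\dim\mathcal N_k$. Then $\sum_k\nu_k\le\dim\mathcal N$.

### B.2 Relations

Choose a basis $b_1,b_2,\dots$ of $\bigcup_kU_k$ greedily from the vectors $u_R$ and $u_R'$, in order of increasing $|R|$. The *level* of $b_j$ is the size of its tree. Let $G_k$ be the span of the basis vectors of level $k$, so that $U_k=U_{k-1}\oplus G_k$. For $|R|=k$, let $\pi(R)$ and $\pi'(R)$ be the components of $u_R$ and $u_R'$ in $G_k$. They extend to linear maps $\pi_k,\pi_k'$ on formal combinations of rooted trees with $k$ vertices.

Let $\mathcal P:=\mathbb R[x_1,x_2,\dots]$, where the weight of $x_j$ is the level of $b_j$. Identify $b_j$ with $x_j$. Then $u_B$ becomes a linear form $L_B$ of weight at most $|B|$, whose part of weight $|B|$ is $\pi(B)$. Add two variables $s,s'$ of weight zero, and set
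$$P_R:=s\prod_{B\text{ branch of }R}L_B,\qquad P_R':=s'\prod_{B\text{ branch of }R}L_B',\qquad z_i:=\big(\theta_i,\theta_i',(Mb_1)_i,(Mb_2)_i,\dots\big).$$
Then $P_R(z_i)=u_{R,i}$ and $P_R'(z_i)=u'_{R,i}$.

Let $\mathcal L_r$ be the space of polynomials in $\operatorname{span}\{P_R,P_R':|R|\le r\}$ that vanish at all of $z_1,\dots,z_K$. Call the level $r$ *collapsed* if $\mathcal L_r$ contains two nonzero coprime elements, and *regular* otherwise. Levels above a collapsed level are collapsed. Level $1$ is regular, because $\theta$ and $\theta'$ are linearly independent.

At a regular level the elements of $\mathcal L_r$ have a common nonconstant factor. Indeed, fix a nonzero $f\in\mathcal L_r$, if there is one. Then $\mathcal L_r$ is the union of the finitely many subspaces of elements divisible by a given irreducible factor of $f$, so it equals one of them.

**Lemma B.1 (regular levels).** *Let $r$ be regular. After exchanging $\theta$ and $\theta'$ if necessary, for all $k\le r$ the map $\pi_k$ is injective and*
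$$c_k:=\dim(\operatorname{im}\pi_k\cap\operatorname{im}\pi_k')\le C\alpha^{k/2}.$$

*Proof.* For $|R|=k$ put $m(R):=\prod_B\pi(B)$ and $m'(R):=\prod_B\pi'(B)$, with products over the branches, and extend linearly. These polynomials have weight $k-1$. If $\pi_j$ is injective for all $j<k$, then $m$ is injective at level $k$, because distinct trees give distinct monomials in independent linear forms. The same holds with primes.

Call $(y,y')$ a *null pair* of level $k\le r$ if $\pi_k(y)+\pi_k'(y')=0$. The corresponding combination of the $u_R$ and $u_R'$ lies in $U_{k-1}$. So some element of $\mathcal L_r$ has weight at most $k-1$, and its part of weight $k-1$ is $s\,m(y)+s'm'(y')$. Let $\Phi$ be the top-weight part of a common nonconstant factor of $\mathcal L_r$. Then $\Phi$ is nonconstant, we may take it homogeneous of degree $0$ or $1$ in $(s,s')$, and
$$\Phi\ \text{ divides }\ s\,m(y)+s'm'(y')\quad\text{for every null pair.}$$

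If $m(y)=0$ for every null pair, then induction on $k$ gives $y=0$ for every null pair. In that case $\pi_k$ is injective and $c_k=0$, and we are done. The same applies with the roles of $\theta$ and $\theta'$ exchanged.

So let $k_0\ge2$ be the first level with a nonzero null pair. For that pair, $m(y)$ and $m'(y')$ are not both zero. Let $\mathcal P_1$ and $\mathcal P_2$ be the subalgebras generated by the images of the $\pi_k$ and of the $\pi_k'$, $k\le r$. After a weight-preserving linear change of variables, both are polynomial rings in subsets of the variables. Each therefore contains all factors of its nonzero elements. Their intersection has $c_k$ generators of weight $k$, and none of weight below $k_0$.

*Case 1: $\Phi\in\mathcal P$.* Then $\Phi$ divides both $m(y)$ and $m'(y')$. Assume by symmetry that $m'(y')\neq0$ for the first null pair. Then $\Phi\in\mathcal P_2$, and its weight lies between $1$ and $k_0-1$. Hence $\Phi\notin\mathcal P_1$, and $\Phi$ divides no nonzero element of $\mathcal P_1$. So $m(y)=0$ for every null pair.

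*Case 2: $\Phi=sf_0+s'g_0$.* Every null pair satisfies $(m(y),m'(y'))=(hf_0,hg_0)$ for some $h\in\mathcal P$. If $f_0=0$ or $g_0=0$, we are done as above.

Otherwise $m(y)$ and $m'(y')$ vanish together. Applying this to pairs $(y,0)$ and $(0,y')$ shows by induction that all $\pi_k$ and $\pi_k'$ are injective. Moreover $h\in\mathcal P_1\cap\mathcal P_2$. For the first null pair, $h$ is nonzero and has weight below $k_0$, so it is constant and $f_0$ has weight $k_0-1$. Thus $(y,y')\mapsto h$ embeds the null pairs of level $k$ in the part of $\mathcal P_1\cap\mathcal P_2$ of weight $k-k_0$. This gives
$$c_k\le[x^{k-k_0}]\prod_j(1-x^j)^{-c_j}.$$
By (4) and induction, $c_k\le a_{k/k_0}$ if $k_0$ divides $k$, and $c_k=0$ otherwise. Now use (1) and $k_0\ge2$. ∎

### B.3 Counting conditions

Put $r(v):=v-\lceil\sqrt v\,\rceil$. Call $T\in\mathcal T_v$ *balanced* if it has an edge whose two sides both have at most $r(v)$ vertices.

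**Lemma B.2.** *All but $o(\tau_v)$ trees in $\mathcal T_v$ are balanced.*

*Proof.* Let $h:=\lceil\sqrt v\,\rceil$, with $v$ so large that $r(v)\ge v/2$. Root an unbalanced tree $T$ at a vertex whose branches have at most $|T|/2$ vertices each. The complement of each branch has more than $r(v)$ vertices, so each branch has fewer than $h$.

With $x:=e^{1/h}/\alpha<0.6$, the number of such trees is at most $x^{-v}\prod_{k<h}(1-x^k)^{-a_k}$. The product is bounded, because $\sum_{k<h}a_kx^k\le e\sum_ka_k\alpha^{-k}<\infty$ by (1). The count is therefore $O(\alpha^ve^{-\sqrt v})=o(\tau_v)$. ∎

Fix a level $r$. Choose a complement $E$ of $U_r$ in $\mathbb R^K$ that is spanned by coordinate vectors $e_i$. For $k\le r$,
$$\mathcal I_k/\mathcal I_{k-1}\cong\big[G_k\cdot(G_k\oplus\dots\oplus G_r)\big]\oplus\big[G_k\otimes E\big].$$
Call the two summands *inner* and *outer*. Let $\nu_k^{\rm in}$ be the dimension of the intersection of $\mathcal N_k$ with the inner summand. Let $\nu_k^{\rm out}$ be the dimension of its projection on the outer one. Then $\nu_k=\nu_k^{\rm in}+\nu_k^{\rm out}$.

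**Lemma B.3 (trees give inner conditions).** *Let $v'\le v$, and suppose that the level $r(v')$ is regular and at most $r$. Then, for every $\Lambda$,*
$$\sum_{k\le r}\nu_k^{\rm in}\ge(1-o(1))\,\tau_{v'}\qquad(v'\to\infty).$$

*Proof.* A balanced tree in $\mathcal T_{v'}$ has *type* $(k,l)$ if its most even split by an edge has sides of sizes $k\le l$. Then $l\le r(v')$.

Every edge of such a tree has a side with at most $k$ vertices, so $\gamma_T\in\mathcal I_k$. Modulo $\mathcal I_{k-1}$, only the edges with sides of sizes $(k,l)$ remain in (6). The class of $\gamma_T$ therefore lies in $G_k\cdot(G_k\oplus\dots\oplus G_l)$, which is inner. Its component in $G_k\cdot G_l$ is
$$\sum\big(\pi(B_e)\cdot\pi(R_e)-\pi'(B_e)\cdot\pi'(R_e)\big),$$
summed over those edges, with $|B_e|=k$ and $|R_e|=l$. For fixed $k$ the system is triangular in $l$. So it suffices to add the ranks of these components over all types.

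Use Lemma B.1, and divide $G_l$ by $\operatorname{im}\pi_l'$, in both factors if $k=l$. The primed terms vanish. What remains is the image of the formal sum $\sum B_e\otimes R_e$, taken as a symmetric product if $k=l$, under a linear map whose kernel has dimension at most $a_kc_l$.

The two sides of an edge determine the tree. So the formal sums of distinct trees are nonzero and have disjoint supports, and they are linearly independent. The rank for type $(k,l)$ is thus at least the number of trees of that type minus $a_kc_l$. The total loss is at most
$$\sum_{k\le l,\ k+l\le v'}C\alpha^{k+l/2}\le Cv'^2\alpha^{3v'/4}=o(\tau_{v'}).$$
Lemma B.2 finishes the proof. ∎

**Lemma B.4 (collapse gives outer conditions).** *If $r$ is collapsed, then $\Lambda$ can be chosen so that*
$$\sum_{k\le r}\nu_k^{\rm in}+\sum_{k>r}\nu_k\le Cr^2\alpha^r .$$

*Proof.* Let $f,g\in\mathcal L_r$ be nonzero and coprime, and put $p:=\dim U_r\le2p_r$. Each monomial of $f$ or $g$ is $s$ or $s'$ times a monomial of weight less than $r$. There are at most $2a_k$ variables of weight $k$. By (4), the total number $n_0$ of nonzero coefficients is at most $4\sum_{j+k\le r+1}a_ja_k\le Cr^2\alpha^r$. Let $\Bbbk$ be the field that they generate. Let $\Lambda$ consist of these coefficients and the coordinates of $\theta$ and $\theta'$.

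The prime ideal of $z_i$ in $\Bbbk[s,s',x_1,\dots,x_p]$ contains $f$ and $g$, so its height is at least two. Hence at least two of the first $p+2$ coordinates of $z_i$ are algebraic over the field generated by $\Bbbk$ and the preceding coordinates of $z_i$. Mark two such coordinates for each $i$. Let $n_1$ be the number of marks that fall on some $\theta_i$ or $\theta_i'$. By (5),
$$\dim\mathcal N\le n_0+2K-n_1 .$$

The other $2K-n_1$ marks fall on coordinates $(Mb_j)_i$, and at least $2K-n_1-2p$ of them have $e_i\in E$. Take such a mark, and let $k$ be the level of $b_j$. Suppose that $\partial$ is admissible and $\dot Mb_1=\dots=\dot Mb_{j-1}=0$. By (7), $\partial(Mb_l)=\dot Mb_l$ for $l\le j$. So $\partial$ vanishes on the preceding coordinates of $z_i$, and hence on the marked one. This says that $(\dot Mb_j)_i=0$.

By linear duality, $\mathcal N$ contains an element of
$$b_j\cdot e_i+\operatorname{span}(b_1,\dots,b_{j-1})\cdot\mathbb R^K .$$
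This element lies in $\mathcal I_k$. Its outer part is $b_j\otimes e_i$ plus terms $b_l\otimes y$ with $l<j$. These outer parts are linearly independent, so $\sum_{k\le r}\nu_k^{\rm out}\ge2K-n_1-2p$. Subtracting this from the bound on $\dim\mathcal N$ leaves at most $n_0+2p$. ∎

### B.4 Early collapse

**Lemma B.5.** *For every $r_0\ge1$ there is $v_1$ such that the level $r_0$ is regular whenever $v\ge v_1$.*

*Proof.* Suppose that $r_0$ is collapsed, and take $\Lambda$ from Lemma B.4. There is an integer $J$, depending only on $r_0$, such that fewer than $J$ levels $k>r_0$ have $\nu_k\ne0$.

*A level without conditions.* Define $k_0:=r_0$ and $k_{l+1}:=2^{2p_{k_l}}$, and put $\bar k:=k_J$ and $\bar p:=p_{\bar k}$. Choose $v_1\ge3\bar k+1$ so large that Lemma A.2 applies with $s_0=36\bar p$. By Lemma A.1, for $l<J$,
$$\dim U_{k_{l+1}}>2p_{k_l}\ge\dim U_{k_l}.$$
So at least $J$ levels in $(r_0,\bar k]$ have $G_k\ne0$. Fix one of them with $\nu_k=0$. By symmetry we may assume that some $B$ with $|B|=k$ has $u_B\notin U_{k-1}$.

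The condition $\nu_k=0$ says that $\mathcal N\cap\mathcal I_k\subset\mathcal I_{k-1}$. By duality, every symmetric matrix that vanishes on $U_{k-1}$ agrees on $U_k$ with $\partial M$ for some admissible $\partial$.

*Three equations.* Let $\mathbb L$ be the field generated by the coordinates of $\theta$, $\theta'$ and all $w_R,w_R'$ with $|R|<k$. It contains the coordinates of $d$ and $d'$, since $k\ge2$. Both $U_{k-1}$ and $U_k$ are spanned by vectors over $\mathbb L$. Choose $\zeta\in\mathbb L^K$ with $\zeta\perp U_{k-1}$ and $\zeta^\top u_B=1$, and put $\mu:=\zeta^\top u_B'\in\mathbb L$.

Let $\eta\in\mathbb L^K$ be orthogonal to $U_k$, and apply the duality statement to $\eta\zeta^\top+\zeta\eta^\top$. By (7) we obtain a derivation that vanishes on $\mathbb L$ and satisfies $\partial w_B=\eta$ and $\partial w_B'=\mu\eta$.

For $(j,l)\in\{(2,0),(3,0),(2,1)\}$, consider the tree whose root carries $j$ copies of $B$ and $l$ leaves. It has at most $3\bar k+1$ vertices, so
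$$\sum_i\theta_id_i^{\,l}w_{B,i}^{\,j}=\sum_i\theta_i'(d_i')^l(w_{B,i}')^j .$$
Applying $\partial$ exactly $j$ times gives
$$\sum_iD_i\eta_i^j=0,\qquad D:=\theta d^{\,l}-\mu^j\theta'(d')^l .$$
This holds for all $\eta\in\mathbb L^K\cap U_k^\perp$. Since $\mathbb L$ is infinite, it holds on all of $U_k^\perp$.

*Each $D$ is sparse.* Let $p:=\dim U_k\le2\bar p$. A quadratic form that vanishes on a subspace of codimension $p$ has rank at most $2p$. So for $j=2$ the vector $D$ has at most $2p$ nonzero entries.

For $j=3$, polarization shows that for each $\eta\in U_k^\perp$ the diagonal quadratic form with coefficients $D_i\eta_i$ vanishes on $U_k^\perp$. Some such $\eta$ has at most $p$ zero entries. So $D$ has at most $3p$ nonzero entries.

*Conclusion.* Outside a set $S$ with $|S|\le18\bar p$, we therefore have
$$\theta_i=\mu^2\theta_i'=\mu^3\theta_i',\qquad\theta_id_i=\mu^2\theta_i'd_i' .$$
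The set $S':=\operatorname{supp}\theta\setminus S$ has more than $|S|$ elements, by Lemma A.2. Any $i\in S'$ gives $\mu=1$. Hence $\theta-\theta'$ is supported on $S$, and $M(\theta-\theta')=d-d'$ vanishes on $S'$. The block $M_{S'\times S}$ has algebraically independent entries, so it has full column rank. Thus $\theta=\theta'$, a contradiction. ∎

### B.5 Proof of Theorem 5

Suppose that $\theta\ne\theta'$ contradict (a) or (b). If the level $r(v)$ is regular, apply Lemma B.3 with $v'=v$, $r=r(v)$ and $\Lambda$ the set of coordinates. It gives $(1-o(1))\tau_v\le2K-2$ in case (a), and $(1-o(1))\tau_v\le K-1$ in case (b). Both are false for large $v$.

So there is a first collapsed level $r$, with $2\le r\le r(v)$. The function $r(\cdot)$ starts at $0$ and has increments $0$ or $1$. Hence $r-1=r(v')$ for some $v'\le v$, and $v'\ge r-1+\sqrt{r-1}$. This level is regular, so Lemmas B.3 and B.4 give
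$$(1-o(1))\,\tau_{v'}\le Cr^2\alpha^r .$$
By (1), this forces $r\le r_0$ for an absolute constant $r_0$. Then the level $r_0$ is collapsed, which Lemma B.5 excludes for large $v$. ∎

## C Unknown channels

*Proof of Proposition 6.* Put $p:=p_k$, and now let $z_i:=(w_{B,i})_{|B|\le k}\in\mathbb R^p$. For a polynomial $f$ of weight at most $v-1$, the sum $\sum_i\theta_if(z_i)$ is a constant plus a linear combination of the $F_T$, $T\in\mathcal T_v$.

Suppose that such polynomials can take arbitrary values and gradients at $z_1,\dots,z_K$. Choose $f$ with $f(z_i)=\mathbf 1\{i=c\}$ and $\nabla f(z_i)=0$ for all $i$. With $f$ held fixed, the differential of the sum at this point is $d\theta_c$. It therefore suffices to prove this interpolation property, for weight $\ell+3k$, at a generic pair.

*Reduction to triangular matrices.* The points $z_i$ are polynomial in $Q:=M\operatorname{diag}(\theta)$, because $w_B=Q\phi_B$. The interpolation property says that some minor is nonzero, so it is enough to establish it at one limit of such matrices.

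Every strictly lower triangular $Q$ is such a limit. Take $\theta_j\propto t^j$, $M_{ii}=0$ and $M_{ij}=M_{ji}=Q_{ij}/\theta_j$ for $j<i$, and let $t\to0$. For triangular $Q$, the values $\phi_{R,i}$ and $w_{R,i}$ depend only on the first $i$ rows.

*The first $p$ points.* List the rooted trees $R_1,\dots,R_p$ by increasing size. We choose the rows of $Q$ so that $(\phi_{R_l,j})_{l,j\le i}$ is invertible for each $i\le p$. This is clear for $i=1$.

Given it for $i-1$, row $i$ can make the numbers $w_{R_l,i}$, $l<i$, arbitrary. The next determinant is a combination of the distinct monomials $\phi_{R_1,i},\dots,\phi_{R_i,i}$ in these numbers. The last coefficient is nonzero, so the determinant can be made nonzero. In the same way, the rows $i>p$ can make $z_{p+1},\dots,z_K$ arbitrary.

Invertibility gives polynomials $\lambda_1,\dots,\lambda_p$ of weight at most $k-1$ with $\lambda_j(z_i)=\mathbf 1\{i=j\}$ for $i\le p$. The products of the $\lambda_j^2$ with affine functions have weight at most $3k$. They give arbitrary values and gradients at $z_1,\dots,z_p$.

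For a variable $y_B$ of weight $k$, the polynomial $g:=y_B-\sum_jy_B(z_j)\lambda_j$ is nonzero and vanishes at these $p$ points. Multiples of $g^2$ vanish there together with their gradients. It remains to show that polynomials of weight at most $\ell+k$ have the interpolation property at some $K$ points. They then have it at $K-p$ general points, at which $g\ne0$.

*General points.* A Euclidean ball of radius $2$ about a point of $\mathbb Z^p$ contains at most $(2p+1)^4$ lattice points. By hypothesis we can therefore choose, greedily, $K$ exponent vectors $\beta$ of weight at most $\ell$ with pairwise distances greater than $2$.

To each $\beta$ attach the point $(t^{2\beta_1},\dots,t^{2\beta_p})$ and the $p+1$ monomials $y^\gamma$ with $\gamma\in\{\beta,\beta+e_1,\dots,\beta+e_p\}$. At the point attached to $\beta'$, the value of $y^\gamma$ and its derivatives $y_j\partial_jy^\gamma$ form the vector
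$$(1,\gamma)\,t^{|\beta'|^2+|\gamma|^2-|\gamma-\beta'|^2}.$$
Multiply the rows of $\beta'$ by $t^{-|\beta'|^2}$, and the column of a monomial $\gamma$ attached to $\beta$ by $t^{|\gamma-\beta|^2-|\gamma|^2}$. For $\beta'\neq\beta$ we have $|\gamma-\beta'|>1\ge|\gamma-\beta|$. So as $t\to\infty$ the square matrix tends to a block diagonal one. Each block is invertible, because its $p+1$ exponent vectors are affinely independent. ∎

## D The lower bound

*Proof of Proposition 8.* Identify a graph on $[n]$ with its edge set. Put $W_{ij}:=M_{Z_iZ_j}$, and write $W^G$ and $X^G$ for products over $G$. Let $t(G)$ and $t'(G)$ be the means of $X^G$ under $P$ and $P'$. All expectations below use the first parameter.

Call a graph *small* if it is a tree with fewer than $v$ vertices. For connected $G$, the difference $D(G):=t'(G)-t(G)$ vanishes if $G$ is small. Changing one factor at a time shows that $|D(G)|\le hC^{|G|}$ in general. Define
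$$\Psi(G):=\prod_{Q\text{ component of }G}\big(W^Q+D(Q)\big),\qquad\psi(\Gamma):=\sum_{G\subset\Gamma}(-1)^{|\Gamma\setminus G|}W^{\Gamma\setminus G}\,\Psi(G).$$
The labels on different components are independent, so $\mathbb E\Psi(G)=t'(G)$. Möbius inversion gives $\sum_{\Gamma\subset G}\psi(\Gamma)W^{G\setminus\Gamma}=\Psi(G)$.

The function $\psi$ is multiplicative over components. For nonempty $\Gamma$ we may replace $\Psi(G)$ by $\Psi(G)-W^G$ in its definition, because the alternating sum of $W^\Gamma$ vanishes. Hence, for connected $\Gamma$, we have $|\psi(\Gamma)|\le hC^{|\Gamma|}$, and $\psi(\Gamma)=0$ if $\Gamma$ is small.

Let $q_e:=q+\Delta W_e$ and $Y_e:=\Delta(A_e-q_e)/(q_e(1-q_e))$. Given $Z$, the $Y_e$ are independent and centered, with $\mathbb E[Y_eX_e\mid Z]=1$ and $\mathbb E[Y_e^2\mid Z]\le C\Delta^2$. The variable $\mathsf S:=\sum_\Gamma\psi(\Gamma)Y^\Gamma$ therefore satisfies
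$$\mathbb E[\mathsf S X^G]=\mathbb E\sum_{\Gamma\subset G}\psi(\Gamma)W^{G\setminus\Gamma}=t'(G)\quad\text{for every }G .$$
The $X^G$ span all functions of the verdicts, so $\mathbb E[\mathsf S\mid A]=P'(A)/P(A)$. Jensen's inequality, conditional orthogonality of the $Y^\Gamma$ and multiplicativity give
$$1+\chi^2(P'\|P)\le\mathbb E\,\mathsf S^2\le\exp\Big\{h^2\sum_{\Gamma\text{ connected, not small}}(C\Delta^2)^{|\Gamma|}\Big\}.$$

A connected graph with $j$ edges is the image of a plane tree with $j$ edges whose vertices are labeled in $[n]$. If the graph has a cycle, some label repeats. So there are at most $4^jn^{j+1}$ trees with $j$ edges, and at most $4^j(j+1)^2n^j$ connected graphs with $j$ edges and a cycle. The sum is thus at most
$$\sum_{j\ge v-1}n(C\delta)^j+\sum_{j\ge3}(C\delta)^j .$$
For small $\delta_0$ this is at most $2C^{v-1}N_v+2C^3\delta^3$. The factor $C^{v-1}$ is absorbed into the constant of the proposition, which therefore depends on the fixed integer $v$ as well as on $(U,q_0)$. ∎

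## E Proofs of the main theorems

### E.1 Proof of Theorem 1

(a) Since $\tau_{v_K-1}\le K-2$, the Jacobian of $F_{\le v_K-1}$ along the simplex has a nonzero kernel over the field of rational functions in $\theta$. Clearing denominators gives a nonzero polynomial vector field along which $F_{\le v_K-1}$ is constant. By Lemma 7, one of its integral curves contains two points with different entropies. So $v(M)\ge v_K$.

If $N_{v_K}$ is bounded along a subsequence, then $\delta\to0$ along it. Inequality (3), applied to these two points, keeps the risk away from zero.

(b) By (1), $\tau_{v_K+1}\ge(\alpha-o(1))K\ge\frac52K$ for large $K$. Theorem 5(a) with $\varepsilon=\frac12$ then shows that $F_{\le v_K+1}$ is injective for $K\ge K_0$. It also bounds $v(M)$ by an absolute constant for $K<K_0$.

Suppose that $N_{v(M)}\to\infty$. The entropy is a function of $F_{\le v(M)}$, and by compactness this function is uniformly continuous. So (2) gives uniform consistency. Conversely, minimality of $v(M)$ provides two points with different entropies and equal functions on all trees with fewer than $v(M)$ vertices. Then (3) applies as in (a).

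For the last claim put $v:=v_K+1$. Łojasiewicz's inequality for the injective polynomial map $F_{\le v}$ on the compact simplex gives $|\theta-\theta'|\le C|F_{\le v}(\theta)-F_{\le v}(\theta')|^{c}$ for some $c\in(0,1]$. The entropy is Hölder continuous, so (2) and Jensen's inequality give the bound.

(c) Combine part (a) with Theorem 5(a) at $v=v_K$. ∎

### E.2 Proof of Theorem 3

(b) Counting differentials gives $v_K^{\rm kn}\ge v_K$. If $v<v_K^{\rm kn}$, there is a nonzero polynomial kernel field with rational coefficients. It does not vanish at a generic pair, so $F_{\le v}$ is constant on a curve through that pair. Theorem 5(b) excludes this for large $v$ with $\tau_v\ge(1+\varepsilon)K$. Take $v=v_K$ or $v=v_K+1$. By (1), the exceptional $K$ have upper logarithmic density at most $\log(1+\varepsilon)/\log\alpha$ for every $\varepsilon>0$.

(c) Restricting the differentials to $\theta$ gives $v_K^{\rm un}\ge v_K^{\rm kn}\ge v_K$. Proposition 6 with $k=1$ shows that $v_K^{\rm un}$ is finite for every $K$.

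For large $K$ take $k:=\lceil\sqrt{\log K\log\log K}\,\rceil$ and $j:=\lceil k^{-1}\log_\alpha K\rceil+C_1$. Then $p_k\le K$. There are at least $(a_k/j)^j$ monomials of degree $j$ in the variables of weight $k$. By (1), the logarithm of this number is
$$jk\log\alpha-O(j\log(jk))\ge\log K+C_1k\log\alpha-O(k),$$
where the implied constant does not depend on $C_1$ once $K$ is large. Also $\log(2p_k+1)^4=O(k)$. For a large constant $C_1$, Proposition 6 therefore applies with $\ell=jk=\log_\alpha K+O(k)$.

(a) Let $v$ be the relevant local depth, and let $\vartheta$ stand for $\theta$ or for $(\theta,M)$. Near a generic pair the differential of $F_{\le v}$ has constant rank, and its rows span the $d\theta_c$. By the constant rank theorem, $\theta$ is locally a Lipschitz function of $F_{\le v}(\vartheta)$. A generic $\theta^0$ is interior, so $H$ is Lipschitz near it. For small $\rho$ and $\delta\le1$, inequality (2) gives the upper bound.

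At depth $v-1$ there is a polynomial kernel field with rational coefficients whose $\theta$-component is not identically zero. By Lemma 7 and Fubini's theorem, the entropy has a nonzero derivative along this field at almost every $(\theta^0,M^0)$. Follow its integral curve from that point for time $t:=t_0\min\{1,N_v^{-1/2}\}$, with $t_0$ a small constant. The two endpoints have equal $F_{\le v-1}$, distance $O(t)$ and an entropy gap of order $t$. Inequality (3) gives the lower bound.

(d) If $\tau_v<K(K+1)/2$, the Jacobian of $F_{\le v}$ in $M$ alone has a nonzero polynomial kernel field with rational coefficients. Its integral curve through a generic pair changes some entry of $M$ and leaves $\theta$ and $F_{\le v}$ fixed. Apply (3) to that entry, with $v+1$ in place of $v$. ∎
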